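\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\sloppy

\title{The ``Umbrella'' Bound without Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dalai's umbrella bound on the Bhattacharyya coefficients of a code. The vectors of an optimal representation are rescaled to have component one along the handle, and the resulting codeword vectors are added. The length of the sum is at least the number of codewords, and the bound follows by expanding its square. No matrices or eigenvalues are needed. The inequality is obtained for every block-length and every $\rho\geq 1$ with the original constants, and with the maximum over codewords improved to an average.
\end{abstract}

\section{Introduction}

The reliability function $E(R)$ of a discrete memoryless channel (DMC) measures how fast the error probability of the best codes of rate $R$ decays with the block-length. It is infinite below Shannon's zero-error capacity \cite{shannon}, and Lov\'asz \cite{lovasz} bounded that capacity by his theta function. Dalai \cite{umbrella} made Lov\'asz's argument quantitative. Borrowing the parameter $\rho$ of Gallager's expurgated bound \cite{gallager}, he defined a function $\vartheta(\rho)$ and showed that the words of any code of rate $R>\vartheta(\rho)$ overlap enough to force $E(R)\leq 2\rho\,\vartheta(\rho)$.

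The proof in \cite{umbrella} estimates the largest eigenvalue of a Gram matrix from above and from below. The most compact version we know of, in \cite[Lemma 1]{elias1} and \cite[Lemma 2]{elias2}, is stated for a weaker form of the inequality and keeps the same spectral steps. The bound on $E(R)$ can also be reached, by a much longer route, through the sphere-packing bound for classical-quantum channels \cite{journal}.

In this note we prove the full inequality by computing the length of one vector. The ingredients are classical. The rescaling we use appears in Lov\'asz's proof of \cite[Th. 3]{lovasz}. Adding vectors with aligned phases and expanding the square is the device behind the Hal\'asz--Montgomery inequality \cite[Ch. 1]{montgomery}, and averaging over pairs of codewords goes back to Plotkin \cite{plotkin}. Our contribution is the observation that together they make the spectral argument unnecessary. The proofs below do not rely on any cited result.

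\section{Basic notions}

\subsection{Reliability of DMCs}

Fix a DMC $W(y|x)$ with finite alphabets $\mathcal{X}$ and $\mathcal{Y}$. A code of block-length $n$ is a list of $M\geq 2$ words $\bm{x}_m=(x_{m,1},\ldots,x_{m,n})\in\mathcal{X}^n$, and its rate is $(\log M)/n$, with natural logarithms. Message $m$ produces the output distribution $p_m(\bm{y})=\prod_i W(y_i|x_{m,i})$. Given a decoder, $P_{e,\max}$ denotes the largest of the $M$ conditional error probabilities. Writing $P_{e,\max}^{(n)}(R)$ for its infimum over decoders and codes of length $n$ and rate at least $R$, we set
\begin{equation}
E(R)=\limsup_{n\to\infty}-\frac1n\log P_{e,\max}^{(n)}(R).
\end{equation}

\subsection{Bhattacharyya coefficients and scalar products}

The Bhattacharyya coefficient of two input symbols is
\begin{equation}
g(x,x')=\sum_y\sqrt{W(y|x)W(y|x')}\in[0,1],
\end{equation}
and that of two codewords is
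\begin{equation}
g_{m,m'}=\sum_{\bm{y}}\sqrt{p_m(\bm{y})p_{m'}(\bm{y})}=\prod_{i=1}^n g(x_{m,i},x_{m',i}).
\label{eq:product}
\end{equation}
In particular $g_{m,m}=1$. In the notation of \cite{umbrella}, $g_{m,m'}$ is the scalar product $\bm{\Psi}_m^\dagger\bm{\Psi}_{m'}$ of the state vectors $\bm{\Psi}_m=\sqrt{p_m}$, where $\dagger$ is the conjugate transpose.

Two standard estimates link these coefficients to the error probability (cf. \cite{sgb}). They play no part in Theorem \ref{th} and serve only to pass from it to $E(R)$. We derive them for completeness.

Let $m\neq m'$, $p=p_m$ and $q=p_{m'}$. Each output sequence is an error for at least one of the two messages, so $\sum_{\bm{y}}\min(p,q)\leq 2P_{e,\max}$. By the Cauchy--Schwarz inequality,
\begin{equation}
g_{m,m'}^2\leq\sum_{\bm{y}}\min(p,q)\sum_{\bm{y}}\max(p,q)\leq 4P_{e,\max}.
\label{eq:general}
\end{equation}

The channel is \emph{pairwise reversible} if, for all $x,x'$, the sum of $W(y|x)^{1-s}W(y|x')^s$ over the common support is minimized at $s=1/2$. Equivalently, on that support,
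\begin{equation}
\sum_y\sqrt{W(y|x)W(y|x')}\,\log\frac{W(y|x)}{W(y|x')}=0.
\label{eq:zeromean}
\end{equation}
Suppose this holds and $g_{m,m'}>0$, and let $e^{-a}$ be the smallest positive transition probability. Under the product distribution $\sqrt{pq}/g_{m,m'}$, the variable $L=\log(p/q)$ is a sum of $n$ independent terms, each in $[-a,a]$ and of mean zero by \eqref{eq:zeromean}. Thus $\mathbb{E}|L|\leq(\mathbb{E}L^2)^{1/2}\leq a\sqrt n$. Since $\min(p,q)=\sqrt{pq}\,e^{-|L|/2}$ wherever $pq>0$, convexity gives
\begin{equation}
2P_{e,\max}\geq g_{m,m'}\,\mathbb{E}\,e^{-|L|/2}\geq g_{m,m'}\,e^{-a\sqrt n/2}.
\label{eq:reversible}
\end{equation}

\section{The ``umbrella'' bound}

Fix $\rho\geq1$. Following \cite{umbrella}, an \emph{orthonormal representation of degree $\rho$} is a family $\{\bm{u}_x\}_{x\in\mathcal{X}}$ of unit vectors in a Hilbert space with
\begin{equation}
|\bm{u}_x^\dagger\bm{u}_{x'}|\leq g(x,x')^{1/\rho}\qquad\text{for all }x,x',
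\label{eq:rep}
\end{equation}
and
\begin{equation}
\vartheta(\rho)=\min_{\{\bm{u}_x\},\,\bm{f}}\ \max_x\ \log\frac{1}{|\bm{f}^\dagger\bm{u}_x|^2}.
\label{eq:theta}
\end{equation}
Here $\{\bm{u}_x\}$ ranges over these representations and $\bm{f}$, the \emph{handle}, over unit vectors. The value is finite, as the choice $\bm{u}_x=\sqrt{W(\cdot|x)}$ with a constant $\bm{f}$ shows. The minimum is attained by compactness, since $|\mathcal{X}|+1$ dimensions suffice.

Write $t_+=\max(t,0)$. The statements to be proved are the following.

\begin{theorem}\label{th}
Let $\rho\geq1$. Every code with $M$ words of length $n$ satisfies
\begin{equation}
\frac1M\sum_m\sum_{m'\neq m}g_{m,m'}\geq\frac{\left(Me^{-n\vartheta(\rho)}-1\right)_+^\rho}{(M-1)^{\rho-1}}.
\label{eq:main}
\end{equation}
In particular, $\max_m\sum_{m'\neq m}g_{m,m'}$ is at least the right-hand side, which is \cite[Th. 1]{umbrella}.\footnote{The positive part is left implicit in \cite{umbrella}, where the range $M\leq e^{n\vartheta(\rho)}$ is treated as trivial. It cannot be dropped. For the noiseless ternary channel $\vartheta(\rho)=\log3$, and two distinct codewords with $n=1$, $\rho=2$ would give $0\geq1/9$.}
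\end{theorem}

\begin{corollary}[{\cite[Cor. 1]{umbrella}}]\label{cor}
If $\rho\geq1$ and $R>\vartheta(\rho)$, then $E(R)\leq2\rho\,\vartheta(\rho)$. If moreover the channel is pairwise reversible, then $E(R)\leq\rho\,\vartheta(\rho)$.
\end{corollary}

\begin{IEEEproof}
Take $\{\bm{u}_x\}$ and $\bm{f}$ attaining \eqref{eq:theta}, and put $\bm{v}_x=\bm{u}_x/(\bm{f}^\dagger\bm{u}_x)$. Then
\begin{equation}
\bm{f}^\dagger\bm{v}_x=1,\qquad|\bm{v}_x^\dagger\bm{v}_{x'}|\leq e^{\vartheta(\rho)}g(x,x')^{1/\rho}.
\label{eq:rescaled}
\end{equation}
Scalar products multiply under tensor products, so the vector
\[
\bm{S}=\sum_{m=1}^M\bm{v}_{x_{m,1}}\otimes\cdots\otimes\bm{v}_{x_{m,n}}
\]
has component $M$ along the unit vector $\bm{f}^{\otimes n}$. Let $\bar g$ be the mean of $g_{m,m'}$ over the $M(M-1)$ pairs with $m\neq m'$. Expanding $\|\bm{S}\|^2$ with \eqref{eq:rescaled} and \eqref{eq:product}, and then using the concavity of $t^{1/\rho}$, we get
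\begin{align}
M^2\leq\|\bm{S}\|^2&\leq e^{n\vartheta(\rho)}\sum_{m,m'}g_{m,m'}^{1/\rho}\label{eq:chain}\\
&\leq e^{n\vartheta(\rho)}\left(M+M(M-1)\,\bar g^{1/\rho}\right).\label{eq:chain2}
\end{align}
Thus $\bar g^{1/\rho}\geq(Me^{-n\vartheta(\rho)}-1)_+/(M-1)$. The left-hand side of \eqref{eq:main} is $(M-1)\bar g$, so the theorem is proved.

For the corollary, let $M\geq e^{nR}$. By \eqref{eq:chain2}, some pair $m\neq m'$ has
\[
g_{m,m'}\geq\bar g\geq\left(e^{-n\vartheta(\rho)}-e^{-nR}\right)^\rho=(1-o(1))\,e^{-n\rho\vartheta(\rho)},
\]
where the $o(1)$ term does not depend on the code. Substituting in \eqref{eq:general}, or in \eqref{eq:reversible} for a pairwise reversible channel, and letting $n\to\infty$ gives the two claims.
\end{IEEEproof}

It may help to say exactly what has been removed. Tensor products and the concavity step are common to this proof and to that of \cite{umbrella}. Between them, the earlier proof arranges the codeword vectors as the columns of a matrix $\bm{\Phi}$ and appeals to three facts, as do \cite{elias1,elias2}:
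\begin{enumerate}
\item the largest eigenvalue of $\bm{\Phi}\bm{\Phi}^\dagger$ dominates its quadratic form at the handle;
\item $\bm{\Phi}\bm{\Phi}^\dagger$ and $\bm{\Phi}^\dagger\bm{\Phi}$ have the same nonzero eigenvalues;
\item no eigenvalue exceeds the largest absolute row sum.
\end{enumerate}
All three are replaced by $M\leq\|\bm{S}\|$. Eigenvalues enter when one adds the \emph{squared} components along the handle, because this produces a quadratic form. After rescaling, the components themselves can be added. The maximum over $m$ in the original statement comes from the third fact, which is why it now becomes an average.

\section{Connections with other results in channel theory}

The double sum in \eqref{eq:chain} has the form that defines Gallager's expurgated coefficient \cite{gallager} for the $n$-fold extension of the channel,
\[
E_x^{(n)}(\rho)=-\frac{\rho}{n}\log\min_P\sum_{\bm{x},\bm{x}'}P(\bm{x})P(\bm{x}')\prod_{i=1}^n g(x_i,x_i')^{1/\rho},
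\]
where $P$ ranges over all distributions on $\mathcal{X}^n$. Take $\bm{S}=\sum_{\bm{x}}P(\bm{x})\,\bm{v}_{x_1}\otimes\cdots\otimes\bm{v}_{x_n}$, whose component along $\bm{f}^{\otimes n}$ is one. Expanding $1\leq\|\bm{S}\|^2$ as before shows that the sum being minimized is at least $e^{-n\vartheta(\rho)}$. Hence
\begin{equation}
\sup_n\frac{E_x^{(n)}(\rho)}{\rho}\leq\vartheta(\rho)
\label{eq:expurgated}
\end{equation}
for every DMC. In \cite[Sec. IV]{umbrella} this relation is discussed separately from the umbrella bound, under the conjectured condition that an optimal representation has nonnegative scalar products; see also \cite{journal}. We claim no priority for \eqref{eq:expurgated}. The computation shows that it needs no sign condition, and that the umbrella bound is the case of $P$ uniform on a code, followed by concavity.

This quadratic form has been tied to Lov\'asz's bound before. Jelinek \cite{jelinek} showed that its minimum is multiplicative in $n$ when the matrix with entries $g(x,x')^{1/\rho}$ is positive semidefinite. Dalai and Polyanskiy \cite[Sec. II]{typewriter} used his result to bound $E_x^{(n)}(\rho)$ for typewriter channels. They also noted that the reasoning leads to Lov\'asz's bound for any graph, in a form given by McEliece, Rodemich and Rumsey \cite{mrr}.

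Finally, the Elias-type refinements of the umbrella bound in \cite{elias1,elias2} rest on the spectral lemma cited in the Introduction. It says that unit vectors $\bm{u}_1,\ldots,\bm{u}_M,\bm{f}$ with $|\bm{f}^\dagger\bm{u}_m|^2\geq c>0$ satisfy $\mu\geq(Mc-1)/(M-1)$, where $\mu=\max_{m\neq m'}|\bm{u}_m^\dagger\bm{u}_{m'}|$. The same rescaling proves it in one line,
\[
M^2\leq\Big\|\sum_m\frac{\bm{u}_m}{\bm{f}^\dagger\bm{u}_m}\Big\|^2\leq\frac{M+M(M-1)\mu}{c},
\]
so the spectral step can be removed from those bounds as well.

\end{document}
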